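\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\real}{{\mathbb R}}
\newcommand{\rats}{{\mathbb Q}}
\newcommand{\field}{{\mathbb K}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\nor}{{\mathbf n}}
\newcommand{\del}{\partial}
\newcommand{\style}[1]{\textsc{#1}}
\newcommand{\Bessel}{{\mathcal B}}
\newcommand{\Fourier}{{\mathcal F}}
\newcommand{\Radon}{{\mathcal R}}
\newcommand{\Normal}{{\mathcal N}}
\newcommand{\CF}{{\sf CF}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}

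\title{The Inverse Problem for the Euler-Bessel Transform\\ in Odd Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Euler-Bessel transform sends a ball in an odd-dimensional space to a constant. We trace this to a Huygens principle: up to an additive constant, the transform depends only on the signed family of normal lines of its input. For a generic analytic norm we prove that nothing else is lost. This gives the exact kernel on constructible functions, and shows that every compact semialgebraic domain is determined by its transform. For every analytic norm of positive curvature, the Euclidean norm included, the values of the transform on any open set determine a generic domain among those with connected analytic boundary, up to parallel displacement when the Euler characteristic is zero. We also treat finite sampling and convex targets. The kernel theorem is false for the Euclidean norm, which cannot distinguish certain chiral domains from their mirror images.
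\end{abstract}

\section{Introduction}
\label{sec:intro}

A transform can be used for reconstruction only to the extent that its kernel is understood. For integrals against the Euler characteristic, the model result is Schapira's inversion of the topological Radon transform \cite{Schapira:tom}. It underlies the injectivity of the Euler characteristic transform \cite{CMT,GLM}, its variants for quadrics \cite{Ji}, and Lebovici's left inverse for a hybrid transform with oscillatory kernel \cite{Lebovici}. In each case the data contain, or allow one to recover, the Euler integral over every individual level set.

This paper concerns a transform in which that information has been integrated away. The \style{Euler-Bessel transform} of Ghrist and Robinson \cite{GR} (see also \cite{CGR}) is
\[
   \Bessel h(x)=\int_0^\infty\!\int_{\del B_r(x)}h\,d\chi\,dr ,
\]
where $B_r(x)$ is a ball in a normed space. Those authors reduced it to a signed sum of critical distances, and left the questions of inverse and discrete transforms open. They also observed that in odd dimensions the transform of a ball is constant, and so confined their localization result to even dimensions. We take up the odd-dimensional case, which includes physical space. Norms are analytic and positively curved throughout. We call a hypersurface \style{transcendental} if it satisfies no algebraic differential equation; this is a generic property.

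We prove the following.
\begin{enumerate}
\item A Huygens principle: $\Bessel h$ is constant whenever the normal lines of $h$, counted with Morse signs, cancel (Theorem \ref{thm:huygens}).
\item The converse, whenever the unit sphere is transcendental. This is the main result. It determines the kernel of $\Bessel$ on all constructible functions, and makes $\Bessel$ injective on semialgebraic domains (Theorem \ref{thm:kernel}, Corollary \ref{cor:semialg}).
\item Uniqueness from data on an arbitrarily small open set, for every norm and a generic analytic shape (Theorem \ref{thm:local}). For a transcendental unit sphere, $2d+1$ samples suffice in a $d$-dimensional semialgebraic family (Corollary \ref{cor:samples}).
\item Uniqueness for convex targets and every norm, under explicit geometric conditions (Theorem \ref{thm:convex}).
\item A counterexample to the converse in (2) for every norm with a rotational symmetry, including the Euclidean norm (Theorem \ref{thm:ghost}).
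\end{enumerate}

The difficulty is that in odd dimensions $\Bessel\one_A$ need have no singularity along $\del A$. One must instead separate the terms of a finite sum of solutions of the eikonal equation. We show that a linear relation among such solutions is so overdetermined that it forces differential equations on the norm and on the shape. The count behind this is modelled on Abel's method and the rank bounds for abelian relations in web geometry \cite{PP}, and is phrased through transcendence degrees in the manner of Kolchin \cite{Kolchin}.

\section{Background: Euler calculus}
\label{sec:background}

Throughout, $V=\real^n$ with $n\geq3$ {\em odd}, and \style{definable} means globally subanalytic \cite{DM}. Semialgebraic sets and compact analytic submanifolds are definable. A \style{domain} is a compact definable set equal to the closure of its interior. We write $\CF(V)$ for the compactly supported definable functions $V\to\mathbb Z$. The Euler integral on $\CF(V)$ gives an open $k$-cell the mass $(-1)^k$ and satisfies Fubini's theorem \cite{Schapira:op}. For definable $\phi:V\to\real$, put $\phi_*h(t)=\int_{\{\phi=t\}}h\,d\chi$. We use three standard facts.

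First, the \style{link} $\Lambda h(x)=\lim_{\epsilon\to0^+}\int_{\del B_\epsilon(x)}h\,d\chi$ is the identity minus the duality operator; $h$ is \style{self-dual} if $\Lambda h=0$. The link commutes with proper pushforward \cite{MP,Schapira:op}. Thus for continuous definable $\phi$ and every $t$,
\begin{equation}
\label{eq:link}
   \phi_*\Lambda h(t)=\phi_*h(t^+)+\phi_*h(t^-).
\end{equation}

Second, $h$ is constant on the strata of an analytic definable Whitney stratification of $\supp h$ \cite{DM}, which can be taken semialgebraic if $h$ is. A critical point of a function will mean a critical point of its restriction to a stratum. Thom's first isotopy lemma \cite{GM} gives:
\begin{quote}
(I) If $\phi_s$ is an analytic family of functions near $\supp h$, then $(\phi_s)_*h(t)$ is locally constant in $(s,t)$ wherever $t$ is not a critical value of $\phi_s$.
\end{quote}

Third, for a bounded definable function $\phi$ on a definable set $T$, the averaged Euler integral of Baryshnikov and Ghrist \cite{BG} can be written
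\[
   \int_T\phi\,[d\chi]=\frac12\int_{-L}^{L}\int_T\sgn(\phi-r)\,d\chi\,dr ,\qquad L>\sup|\phi| .
\]
The inner integral equals $\mp\chi(T)$ for $r$ near $\pm L$. Hence, for a constant $c$,
\begin{equation}
\label{eq:shift}
   \int_T(\phi+c)\,[d\chi]=\int_T\phi\,[d\chi]+c\,\chi(T).
\end{equation}

The norm on $V$ is always assumed to have a real-analytic unit sphere $\Sigma$ of positive Gauss curvature. Let $S\subset V^*$ be the dual unit sphere. For $\xi\in S$ let $\nu(\xi)$ be the unique point of $\Sigma$ with $\xi\cdot\nu(\xi)=1$. Then $\nu:S\to\Sigma$ is an odd analytic diffeomorphism, the differential of the norm at $\nu(\xi)$ is $\xi$, and
\[
   T_{\nu(\xi)}\Sigma=\ker\xi,\qquad T^*_\xi S=V/\real\nu(\xi).
\]
The Hessian of the norm at $\nu(\xi)$ induces an inner product $\langle\cdot,\cdot\rangle$ on $T_\xi^*S$, with length $|\cdot|$. For the Euclidean norm this is the round metric.

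The Radon and Euler-Fourier transforms are, for $\xi\in S$,
\[
   \Radon h(\xi,t)=\xi_*h(t),\qquad \Fourier h(\xi)=\int_\real\Radon h(\xi,t)\,dt .
\]
We integrate over the whole line, so that $\Fourier\one_K$ is the width of a convex body $K$. By (I) and dominated convergence, $\Fourier h$ is continuous.

\section{Definition: Normal divisors and transcendence}
\label{sec:def}

\subsection{Normal divisors}

The jumps of $\Radon h$ form a multivalued support function, in the spirit of Br\"ocker \cite{Brocker}.

\begin{lemma}
\label{lem:sheets}
For $h\in\CF(V)$ there are finitely many disjoint connected definable open sets $U\subset S$, with dense union, on each of which the following holds. The critical points of $\xi\in U$ are the values of analytic definable maps $p_1,\dots,p_N:U\to V$, each with image in one stratum. The functions $f_j(\xi)=\xi\cdot p_j(\xi)$ satisfy $f_1<\dots<f_N$ and $df_j=p_j \bmod \real\nu(\xi)$. There are integers $m_j$ with $\sum m_j=0$ such that
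\begin{equation}
\label{eq:sheets}
   \Radon h(\xi,t)=\sum_{j:\,f_j(\xi)>t}m_j\qquad\text{for } t\notin\{f_1(\xi),\dots,f_N(\xi)\}.
\end{equation}
\end{lemma}
\begin{proof}
The pairs $(p,\xi)\in V\times S$ with $p$ a critical point of $\xi$ form a definable set of dimension at most $n-1=\dim S$. By analytic cell decomposition, off a nowhere dense definable subset of $S$ this set is a finite union of graphs of maps $p_j$ as stated. Since $\xi$ annihilates the image of $dp_j$, we get $df_j=p_j\bmod\real\nu(\xi)$. If $f_i=f_j$ on an open set, then $p_i-p_j$ lies in both $\real\nu(\xi)$ and $\ker\xi$, so $p_i=p_j$. After removing a further nowhere dense set, the $f_j$ are therefore distinct. By (I), $\Radon h$ is constant between consecutive graphs, and it vanishes for large $|t|$.
\end{proof}

We call $f_j$ a \style{sheet} of $h$, with \style{multiplicity} $m_j$. Equation (\ref{eq:sheets}) gives $\Fourier h=\sum m_jf_j$.

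\begin{definition}
The \style{normal divisor} of $h$ at $\xi\in U$ is the formal sum of lines
\[
   \Normal h(\xi)=\sum_j m_j\,\big[\,p_j(\xi)+\real\nu(\xi)\,\big]=\sum_j m_j\,[df_j(\xi)] .
\]
Normal divisors that agree for almost every $\xi$ are identified.
\end{definition}

Since $\Normal h$ is read off from the jumps of $\Radon h$, it is additive in $h$ and independent of the stratification. Call two sheets over $U$ \style{parallel} if they differ by a constant. By analyticity, non-parallel sheets have different normal lines for almost every $\xi$. Hence {\em $\Normal h=0$ if and only if, over each $U$, every class of parallel sheets has total multiplicity zero.}

\begin{example}
\label{ex:convex}
A definable convex body $K$ with support function $f$ has two sheets of nonzero multiplicity: $f(\xi)$ with $+1$, and $-f(-\xi)$ with $-1$. So $\Normal\one_K=0$ exactly when $K$ has constant width. The interior of $K$ has the same sheets, because $n-1$ is even.
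\end{example}

\begin{example}
\label{ex:smooth}
Let $A$ be a domain with analytic boundary $M$. For $p\in M$ with outward conormal $\xi\in S$, put $\nor(p)=\nu(\xi)$ and $\kappa(p)=\det d\nor_p$, regarding $d\nor_p$ as an endomorphism of $T_pM$. The sheets at a generic $\xi$ come from the points with $\nor(p)=\sigma\nu(\xi)$, $\sigma=\pm1$. Write
\[
   \Radon\one_A(\xi,t)=\chi(A\cap\{\xi\geq t\})+\chi(A\cap\{\xi\leq t\})-\chi(A).
\]
By Morse theory for manifolds with boundary, points with $\sigma=1$ attach cells to the first set and points with $\sigma=-1$ to the second. The dimension of the cell is the number of negative principal curvatures. Consequently
\begin{equation}
\label{eq:mult}
   m(p)=\sigma\sgn\kappa(p),\qquad \sum_p\sigma\, m(p)=2\chi(A).
\end{equation}
\end{example}

For $M$ as in this example, put $P_c(p)=p+c\,\nor(p)$. A hypersurface $M'$ is \style{parallel} to $M$ at distance $c$ if $P_c$ is a diffeomorphism $M\to M'$. The tangent hyperplanes at $p$ and $P_c(p)$ are then parallel. We call $M$ \style{self-parallel} if it is parallel to itself at a nonzero distance. In that case every normal line of $M$ is normal at two or more points, as for a round sphere.

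\subsection{Transcendence}

On a dense open subset, a compact connected analytic hypersurface $M\subset\real^n$ is locally a graph $y_n=g(y')$, where $y'=(y_1,\dots,y_{n-1})$. The derivatives $\del^\alpha g$ are meromorphic functions on $M$.

\begin{definition}
$M$ is \style{transcendental} if the functions $\del^\alpha g$, $|\alpha|\geq1$, are algebraically independent over $\rats$.
\end{definition}

A relation that holds on an open subset of $M$ holds everywhere. For $M$ to be transcendental it suffices that the numbers $\del^\alpha g$ be algebraically independent at one point.

Write $M=\{G=0\}$, with $G$ analytic and $dG\neq0$ near $M$. Let $E$ be the Banach space of real series $Q=\sum q_\alpha y^\alpha$ with $\sum|q_\alpha|L^{|\alpha|}<\infty$, where $M\subset(-L,L)^n$. For small $Q$, let $M_Q$ be the zero set of $G+Q$ near $M$.

\begin{proposition}
\label{prop:generic}
For $Q$ in a residual subset of a small ball of $E$, the hypersurface $M_Q$ is transcendental and not self-parallel. If $G=\norm{\cdot}-1$, then for a residual set of small even $Q$, the hypersurface $M_Q$ is a transcendental unit sphere of positive curvature.
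\end{proposition}
\begin{proof}
Fix a line in the $y_n$ direction meeting $M$ transversally at $p$. The numbers $\del^\alpha g$ at the nearby intersection with $M_Q$ depend analytically on $Q$. Polynomials realize every finite jet at $p$, and so do even polynomials when $p\neq0$. Hence no nonzero polynomial in these numbers vanishes for all small $Q$, and its zero set is closed and nowhere dense. There are countably many such polynomials over $\rats$, so Baire's theorem applies. Positivity of curvature is an open condition.

For self-parallelism, fix $Q$ and a covector $\xi$ that is a Morse function on $M_Q$. Its finitely many critical points move continuously with $Q$, and can be displaced independently by prescribing $1$-jets of a polynomial perturbation. After an arbitrarily small perturbation they lie on distinct normal lines. This persists on an open set of $Q$, and it excludes self-parallelism.
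\end{proof}

\begin{example}
Let $e(\alpha)\in\{0,1\}$ be the parity of $|\alpha|$. Perturb the Euclidean sphere to
\[
   y_1^2+\dots+y_n^2+\sum_{|\alpha|\geq1}c_\alpha\,y'^{\alpha}y_n^{e(\alpha)}=1,
   \qquad c_\alpha=\epsilon\exp\big(-|\alpha|^2\sqrt{\pi_\alpha}\,\big),
\]
where the $\pi_\alpha$ are distinct primes and $\epsilon>0$ is small and rational. At $(0,\dots,0,1)$, the coefficient of $y'^\alpha$ in $g$ is $-c_\alpha/2$ plus a rational polynomial in the $c_\beta$ with $|\beta|<|\alpha|$. The $c_\alpha$ are algebraically independent by the Lindemann-Weierstrass theorem. This unit sphere is therefore transcendental.
\end{example}

\begin{lemma}
\label{lem:noparallel}
If $\Sigma$ is transcendental, no two sheets of semialgebraic functions differ by a nonzero constant on an open set.
\end{lemma}
\begin{proof}
If $f-f'=c\neq0$, the corresponding critical points satisfy $p(\xi)-p'(\xi)=c\,\nu(\xi)$. The left side is a semialgebraic function of the direction of $\xi$. An open piece of $\Sigma$ thus lies in an algebraic hypersurface. On that piece, all $\del^\alpha g$ are rational in $y'$, $g$, and finitely many real constants. They cannot be algebraically independent.
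\end{proof}

\section{Computation: Plane-wave and far-field formulae}
\label{sec:computation}

We begin with a variant of Schapira's computation in \cite{Schapira:tom}. It plays the part of the plane-wave decomposition in the classical proof of Huygens' principle \cite{John}.

\begin{proposition}
\label{prop:plane}
For $h\in\CF(V)$, $x\in V$ and $r\in\real$,
\[
   \int_S\Radon h(\xi,\xi\cdot x+r)\,d\chi(\xi)=
   \begin{cases}\int_{\del B_{|r|}(x)}h\,d\chi, & r\neq0,\\ 2h(x), & r=0.\end{cases}
\]
\end{proposition}
\begin{proof}
By Fubini's theorem, the left side is $\int_V h(y)\,\chi\{\xi\in S:\xi\cdot(y-x)=r\}\,d\chi(y)$. The set in braces is empty if $\norm{y-x}<|r|$, a point if $\norm{y-x}=|r|>0$, and all of $S$ if $y=x$ and $r=0$. If $\norm{y-x}>|r|$ it is an $(n-2)$-sphere. Since $n$ is odd, $\chi(S^{n-2})=0$ and $\chi(S^{n-1})=2$.
\end{proof}

Call an analytic function $u$ on a connected open subset of $V$ \style{eikonal} if $du$ is a submersion into $S$. Then $\Hess u$ has rank $n-1$, and its kernel is spanned by the unit vector $v=-\nu(du)$, which satisfies $du\cdot v=-1$. The \style{foot map} of $u$ is $x\mapsto x+u(x)v(x)$. Eikonal functions $u,u'$ are \style{parallel} if $u'=\pm u+c$ for a constant $c$. Otherwise $v$ and $v'$ span different lines on a dense open set.

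\begin{lemma}
\label{lem:far}
Let $U$, $f_j$, $m_j$ be as in Lemma \ref{lem:sheets}, and let $\xi_0\in U$. On the set of points $x=-R\,\nu(\xi)$, with $\xi$ near $\xi_0$ and $R$ large, we have $\Bessel h=\sum m_ju_j$, where the $u_j$ are eikonal and
\begin{equation}
\label{eq:far}
   u_j(-R\,\nu(\xi))=R+f_j(\xi)+\frac{|df_j(\xi)|^2}{2R}+O(R^{-2}).
\end{equation}
\end{lemma}
\begin{proof}
Put $\phi_{\tau,\xi}(y)=(\norm{\nu(\xi)+\tau y}-1)/\tau$. This is analytic for small $|\tau|$ and for $y$ in a large ball containing $\supp h$, and
\[
   \phi_{\tau,\xi}(y)=\xi\cdot y+\tfrac{\tau}{2}\,|y\bmod\real\nu(\xi)|^2+O(\tau^2).
\]
Its differential at $y$ is a point $\eta(\tau,\xi,y)\in S$, with $\eta(0,\xi,y)=\xi$. For small $\tau$, a point $y$ is critical exactly when $y=p_j(\eta(\tau,\xi,y))$ for some $j$. The right side is a contraction in $y$. So each $j$ gives one critical point, analytic in $(\tau,\xi)$ and lying in a fixed stratum.

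The critical values $t_j(\tau,\xi)$ equal $f_j(\xi)$ at $\tau=0$, and so remain distinct. By (I) and (\ref{eq:sheets}), $(\phi_{\tau,\xi})_*h(t)=\sum_{t_j>t}m_j$ for every non-critical $t$. When $\tau=1/R$ we have $\phi_{\tau,\xi}=\norm{\cdot-x}-R$. Integration over the radius gives $\Bessel h=\sum m_ju_j$ with $u_j=R+t_j$.

A critical value can be differentiated in a parameter with the critical point held fixed. Differentiating in $\tau$ gives (\ref{eq:far}). Differentiating in $x$ gives $du_j=-\eta$, evaluated at the $j$th critical point. As a function of $\xi$, this is $C^1$-close to $-\xi$ for large $R$, so $du_j$ is a submersion.
\end{proof}

To evaluate $\Bessel h$ at an arbitrary point we need the sheets in every direction. List the sets of Lemma \ref{lem:sheets} as $U_1,U_2,\dots$, with sheets $f_{a,j}$ and multiplicities $m_{a,j}$. The sets $T_a=\overline{U_a}\setminus\bigcup_{b<a}\overline{U_b}$ partition $S$. For $\xi\in T_a$, choose definably a limit point $(\bar f_{a,j}(\xi))_j$ of the bounded vector $(f_{a,j}(\eta))_j$ as $\eta\to\xi$ in $U_a$.

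\begin{theorem}[Huygens principle]
\label{thm:huygens}
For $h\in\CF(V)$ and $x\in V$,
\begin{equation}
\label{eq:huygens}
   \Bessel h(x)=\frac12\sum_{a,j}m_{a,j}\int_{T_a}\big(\bar f_{a,j}(\xi)-\xi\cdot x\big)\,[d\chi](\xi).
\end{equation}
If $\Normal h=0$, then $\Bessel h$ and $\Fourier h$ are constant, with the same value.
\end{theorem}
\begin{proof}
Fix $\xi\in T_a$. It has finitely many critical values. By (I), we may pass to the limit in (\ref{eq:sheets}), which therefore holds at $\xi$, with $\bar f_{a,j}$ in place of $f_j$, for all but finitely many $t$. Equation (\ref{eq:link}) and $\sum_jm_{a,j}=0$ now give, for {\em every} $t$,
\begin{equation}
\label{eq:sgn}
   \Radon\Lambda h(\xi,t)=\sum_jm_{a,j}\sgn\big(\bar f_{a,j}(\xi)-t\big).
\end{equation}
Applied to the distance from $x$, equation (\ref{eq:link}) gives $\Bessel\Lambda h=2\Bessel h$. By Proposition \ref{prop:plane},
\[
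   4\,\Bessel h(x)=\int_\real\int_S\Radon\Lambda h(\xi,\xi\cdot x+r)\,d\chi(\xi)\,dr .
\]
Substituting (\ref{eq:sgn}) yields (\ref{eq:huygens}).

Parallel sheets have extensions that differ by the same constant. If every parallel class has total multiplicity zero, then by (\ref{eq:shift}) the contribution of each class to (\ref{eq:huygens}) is independent of $x$. Finally, Lemma \ref{lem:far} shows that $\Bessel h(-R\nu(\xi))\to\Fourier h(\xi)$ for a dense set of $\xi$.
\end{proof}

In particular, the ball is not special: the transform of every definable body of constant width is constant.

\section{Inversion: The kernel}
\label{sec:kernel}

The converse to the Huygens principle rests on the following lemma.

\begin{lemma}
\label{lem:rigid}
Let $u_1,\dots,u_N$ be pairwise non-parallel eikonal functions on $\Omega$, with $N\geq1$. Suppose that $\sum m_ju_j$ is constant, where the $m_j$ are nonzero integers. Then $\Sigma$ is not transcendental. If the foot map of some $u_j$ is a submersion into a compact connected analytic hypersurface $M$, then $M$ is not transcendental either.
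\end{lemma}
\begin{proof}
An eikonal function is nonconstant, so $N\geq2$. Let $\field_k$ be the field of meromorphic functions on $\Omega$ generated over $\rats$ by the coordinates and by all derivatives of order at most $k$ of all the $u_j$, order zero included. We claim that
\begin{equation}
\label{eq:trdeg}
   \operatorname{trdeg}_\rats\field_k=O(k^{n-2}).
\end{equation}

The adjugate of $\Hess u_j$ has rank one and equals $\lambda_j v_jv_j^T$ with $\lambda_j\neq0$. Since $du_j\cdot v_j=-1$, both $\lambda_j$ and the components $v_j^a$ lie in $\field_2$. Let $k\geq3$. Apply $\del^\beta$, with $|\beta|=k-2$, to the identity $\det\Hess u_j=0$. Derivatives of order $k$ occur linearly, with the adjugate as coefficient, and so
\begin{equation}
\label{eq:symbol}
   \sum_{a,b}v_j^av_j^b\,\del_a\del_b\del^\beta u_j\in\field_{k-1}.
\end{equation}

Regard $\field_k/\field_{k-1}$ as a vector space over $\field_{k-1}$. Let $L_j$ be the $\field_{k-1}$-linear map from forms of degree $k$ in $X_1,\dots,X_n$ to this space that sends $X^\alpha$ to the class of $\del^\alpha u_j$. Put $\ell_j=\sum_av_j^aX_a$. By (\ref{eq:symbol}), $L_j$ vanishes on multiples of $\ell_j^2$. Since $\sum m_iL_i=0$, the map $L_j$ also vanishes on multiples of $\prod_{i\neq j}\ell_i^2$. It therefore factors through the degree $k$ part of
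\[
   \field_{k-1}[X_1,\dots,X_n]\Big/\Big(\ell_j^2,\ \prod_{i\neq j}\ell_i^2\Big).
\]
The $\ell_i$ are pairwise non-proportional, because the $u_i$ are pairwise non-parallel. The two generators of the ideal are thus coprime and form a regular sequence. The quotient has Hilbert series
\[
   \frac{(1-t^2)(1-t^{2N-2})}{(1-t)^n}=\frac{(1+t)(1+t+\dots+t^{2N-3})}{(1-t)^{n-2}},
\]
whose coefficient of $t^k$ is at most $4N\binom{k+n-3}{n-3}$. Hence $\field_k$ is generated over $\field_{k-1}$ by at most $4N^2\binom{k+n-3}{n-3}$ elements. Summing over $k$ proves (\ref{eq:trdeg}).

Now let $\pi$ be either $v_j:\Omega\to\Sigma$ or the foot map into $M$. In both cases $\pi=(\pi',\pi_n)$ is a submersion into a hypersurface, with components in $\field_2$. Shrink $\Omega$ so that the image is a graph $y_n=g(y')$, and so that the Jacobian $J$ of $\pi'$ with respect to some $n-1$ coordinates $x_I$ is invertible. The entries of $J$ lie in $\field_3$. For any analytic function $\psi(y')$, the chain rule gives
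\[
   (\nabla\psi)\circ\pi'=(J^T)^{-1}\,\nabla_{x_I}(\psi\circ\pi').
\]
Differentiation maps $\field_k$ into $\field_{k+1}$. Starting from $g\circ\pi'=\pi_n$, induction gives $(\del^\alpha g)\circ\pi'\in\field_{|\alpha|+2}$.

There are $\binom{k+n-1}{n-1}-1$ multi-indices with $1\leq|\alpha|\leq k$. For large $k$ this exceeds the transcendence degree of $\field_{k+2}$, by (\ref{eq:trdeg}). So the functions $(\del^\alpha g)\circ\pi'$ are algebraically dependent over $\rats$. As $\pi'$ is an open map, so are the $\del^\alpha g$.
\end{proof}

\begin{theorem}
\label{thm:kernel}
Suppose that $\Sigma$ is transcendental. For $h\in\CF(V)$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\Bessel h$ is constant;
\item[\rm(ii)] $\Bessel h$ is constant outside a compact set;
\item[\rm(iii)] $\Normal h=0$.
\end{enumerate}
Consequently
\[
   \ker\Bessel=\{h\in\CF(V):\ \Normal h=0\ \text{ and }\ \Fourier h=0\}.
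\]
\end{theorem}
\begin{proof}
Theorem \ref{thm:huygens} shows that (iii) implies (i), and identifies the constant as $\Fourier h$. Clearly (i) implies (ii).

Assume (ii), and fix one of the sets $U$. By Lemma \ref{lem:far}, $\sum m_ju_j$ is constant on an open set. By (\ref{eq:far}), parallel functions $u_i,u_j$ must satisfy $u_i=u_j+c$, and then $f_i=f_j+c$. Collect the $u_j$ into parallel classes. Each class contributes a constant, plus one representative times the total multiplicity of the class. If any of these totals were nonzero, Lemma \ref{lem:rigid} would show that $\Sigma$ is not transcendental. So all of them vanish. Each class of parallel sheets is a union of such classes, and (iii) follows.
\end{proof}

For semialgebraic inputs no cancellation between parallel sheets is available, and only the self-dual functions remain.

\begin{corollary}
\label{cor:semialg}
Suppose that $\Sigma$ is transcendental and $h$ is semialgebraic, or that $\Sigma$ is arbitrary and $h$ is piecewise-linear. Then $\Bessel h=0$ if and only if $h$ is self-dual. In the respective settings, $\Bessel$ is injective on semialgebraic domains and on polyhedral domains.
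\end{corollary}
\begin{proof}
If $\Lambda h=0$ then $\Bessel h=\frac12\Bessel\Lambda h=0$. Conversely, suppose $\Bessel h=0$. In the first setting, Theorem \ref{thm:kernel} and Lemma \ref{lem:noparallel} show that all multiplicities vanish.

In the second, stratify by open simplices. The $p_j$ are then the vertices, and Lemma \ref{lem:far} gives $\sum m_j\norm{p_j-x}=0$ on an open set. By analytic continuation this holds on $V$. The sum is not differentiable at $p_j$ unless $m_j=0$, so again all multiplicities vanish.

Now (\ref{eq:sgn}) gives $\Radon\Lambda h=0$, and the case $r=0$ of Proposition \ref{prop:plane} gives $\Lambda h=0$. Finally, $\Lambda\one_A$ equals $2$ on the interior of $A$ and $0$ off $A$. If $\Lambda\one_A=\Lambda\one_{A'}$, each domain contains the interior of the other, and so $A=A'$.
\end{proof}

\section{Application: Shape discrimination from local data}
\label{sec:local}

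Lemma \ref{lem:rigid} constrains the shape as well as the norm. It therefore applies to the Euclidean transform, and it needs data only on a small set.

\begin{theorem}
\label{thm:local}
Let $A$ and $A'$ be domains with connected analytic boundaries $M$ and $M'$. Suppose that $M$ is not self-parallel, and that at least one of $M$ and $\Sigma$ is transcendental. If $\Bessel\one_A=\Bessel\one_{A'}$ on a nonempty open set, then they agree on $V$, and $M'$ is parallel to $M$ at a distance $c$ with $c\,\chi(A)=0$. In particular, $A'=A$ if $\chi(A)\neq0$.
\end{theorem}
\begin{proof}
{\em Step 1: the local formula.} The map $(p,r)\mapsto p+r\,\nor(p)$ from $M\times\real$ to $V$ is proper and analytic. The zero set of $\kappa$ is a proper analytic subset of $M$, since $M$ is compact and connected. Choose a small ball $\Omega$ in the given open set that avoids three closed null sets: $M$, the critical values of this map, and the normal lines at zeros of $\kappa$. Let it avoid the corresponding sets for $M'$ as well.

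For $x\in\Omega$, the critical points $p_j(x)$ of $\norm{\cdot-x}$ on $M$ are then nondegenerate, finite in number, and analytic in $x$. Each $p_j:\Omega\to M$ is a submersion. The function $u_j(x)=\norm{p_j(x)-x}$ has $\nu(du_j)=\pm\nor(p_j)$. Since $\kappa(p_j)\neq0$, it is eikonal, and its foot map is $p_j$. The Morse argument of Example \ref{ex:smooth}, applied to the distance from $x$, gives the index formula of \cite{GR}:
\[
   \Bessel\one_A=\sum_j\pm u_j,\qquad\text{and likewise}\qquad\Bessel\one_{A'}=\sum_k\pm u'_k .
\]

{\em Step 2: parallel functions give parallel boundaries.} Suppose $u'_k=\pm u_j+\text{const}$. Then $v'_k=\pm v_j$, with the same sign, and the foot maps differ by a constant multiple of $v_j$. So there are constants $c,c'$ with $p'_k=P_c\circ p_j$ and $p_j=P'_{c'}\circ p'_k$, where $P'$ denotes displacement from $M'$. Thus $P_c$ maps an open subset of $M$ into $M'$. By the identity theorem and connectedness, it maps all of $M$ into $M'$. Similarly $P'_{c'}(M')\subset M$. Both compositions are the identity on open sets, and hence everywhere. So $M'$ is parallel to $M$.

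The same argument applies to $u_i$ and $u_j$ with $i\neq j$, in which case $c\neq0$. Since $M$ is not self-parallel, the $u_j$ are pairwise non-parallel. Lemma \ref{lem:rigid} now has two consequences. First, $\Bessel\one_A$ is not constant on $\Omega$. Second, when parallel terms are collected in $\sum\pm u_j-\sum\pm u'_k=0$, the class of $u_1$ must have coefficient zero. That class therefore contains some $u'_k$, and so $P_c:M\to M'$ is a diffeomorphism for some $c$.

{\em Step 3: the distance.} We have $\nor'\circ P_c=\eta\,\nor$ for a constant sign $\eta$. Regard $dP_c$ as an endomorphism of $T_pM$; its determinant has constant sign. As $n-1$ is even, $\kappa'(P_cp)\det dP_c=\kappa(p)$. By (\ref{eq:mult}), the sheet of $\one_{A'}$ through $P_c(p)$ has multiplicity $\varepsilon\,m(p)$, where $\varepsilon=\eta\sgn\det dP_c$ does not depend on $p$. Its height is $\xi\cdot p+\sigma c$. Hence $\Normal(\one_{A'}-\varepsilon\one_A)=0$, and Theorem \ref{thm:huygens} with (\ref{eq:mult}) gives
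\begin{equation}
\label{eq:offset}
   \Bessel\one_{A'}-\varepsilon\,\Bessel\one_A=2\varepsilon c\,\chi(A)\qquad\text{on }V.
\end{equation}
If $\varepsilon=-1$, then $\Bessel\one_A$ is constant on $\Omega$, which was excluded. So $\varepsilon=1$, and evaluation on $\Omega$ gives $c\,\chi(A)=0$.
\end{proof}

By Proposition \ref{prop:generic}, the hypotheses on $M$ are generic for each fixed norm. No genericity is asked of $M'$. The ambiguity in the conclusion does occur: Step 3 applies, with $\varepsilon=1$, to any small parallel displacement. Thus the thickness of a solid torus cannot be read from its transform.

Local uniqueness passes to finitely many samples by the dimension count of Sontag \cite{Sontag}; see \cite{Amir} for an o-minimal version.

\begin{corollary}
\label{cor:samples}
Let $\Sigma$ be transcendental, and let $\Omega$ be any open ball. Consider a semialgebraic family of domains $A_\theta$ with connected analytic boundaries, over a parameter set of dimension $d$. For almost every $(x_1,\dots,x_{2d+1})\in\Omega^{2d+1}$, the values $\Bessel\one_{A_\theta}(x_i)$ distinguish all domains of the family.
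\end{corollary}
\begin{proof}
The function $(\theta,x)\mapsto\Bessel\one_{A_\theta}(x)$ is definable, since it is a weighted sum of the boundedly many jump points of a definable step function. By Lemma \ref{lem:noparallel}, no two of the boundaries, equal or not, are parallel at a nonzero distance. By Theorem \ref{thm:local}, the transforms of two distinct domains agree on a set with empty interior, which has dimension at most $n-1$. The tuples that fail for some pair therefore form a definable set of dimension at most $2d+(2d+1)(n-1)<(2d+1)n$.
\end{proof}

\section{Application: Convex targets}
\label{sec:convex}

For convex bodies, transcendence can be replaced by a geometric condition. Let $K$ be a definable convex body with support function $f$ on $S$. Let $w(\xi)=f(\xi)+f(-\xi)$ be its width, and let $o=f-w/2$ be the odd part of $f$. By Example \ref{ex:convex} and Lemma \ref{lem:far}, for $\xi$ in a dense open set,
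\begin{equation}
\label{eq:transport}
   \Bessel\one_K(-R\,\nu(\xi))=w(\xi)+\frac1R\,\langle dw,do\rangle+O(R^{-2}).
\end{equation}
The first term gives $w$. The second gives the derivative of $o$ along the gradient lines of $w$, so that inversion reduces to a transport equation.

Call $\xi$ a \style{critical direction} if $w$ is differentiable at $\xi$ with $dw=0$. The two supporting hyperplanes then touch $K$ at single points lying on a common normal line. Polytopes have finitely many critical directions, as do Euclidean ellipsoids with distinct axes.

\begin{theorem}
\label{thm:convex}
Let $K,K'$ be definable convex bodies whose transforms agree outside a compact set. Then $K=K'$ in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $K$ has finitely many critical directions;
\item[\rm(b)] $n=3$, both support functions are analytic on $S$, and $K$ does not have constant width.
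\end{enumerate}
\end{theorem}
\begin{proof}
By (\ref{eq:transport}), the two widths agree, and $\delta=f-f'$ is an odd function satisfying
\begin{equation}
\label{eq:orth}
   \langle dw,d\delta\rangle=0
\end{equation}
on a dense open set. It suffices to show that $\delta$ is constant.

(a) Let $c$ be a value of $\delta$, let $\lambda>0$, and let $\xi$ maximize $w-\lambda|\delta-c|$ on $S$. We claim that $\xi$ is a critical direction. Let $F_\pm$ and $F'_\pm$ be the faces of $K$ and $K'$ exposed by $\pm\xi$, projected to $T^*_\xi S$. The one-sided derivative of a support function is the support function of the exposed face \cite{Schneider}. So the one-sided derivative of $w$ at $\xi$ is the support function of
\[
   W=F_+-F_-=F'_+-F'_- .
\]
Suppose $W\neq\{0\}$. Let $q\in W$ have maximal length, and put $X=\langle q,\cdot\rangle\in T_\xi S$. Then $q$ is the only maximizer of $X$ on $W$. Hence $X$ has unique maximizers $p,p'$ on $F_+,F'_+$, and a unique minimizer on $F_-$. The one-sided derivatives of $w$ and $\delta$ along $X$ are $|q|^2>0$ and $\langle q,p-p'\rangle$.

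Choose points $\xi_i=\xi+s_iX+o(s_i)$, with $s_i\downarrow0$, at which (\ref{eq:orth}) holds. Any limit of points of $K$ exposed by $\xi_i$ lies in the face exposed by $\xi$, and maximizes $X$ there. The same holds for $K'$, and with $-\xi_i$, $-\xi$, $-X$ in place of $\xi_i$, $\xi$, $X$. Thus $dw(\xi_i)\to q$ and $d\delta(\xi_i)\to p-p'$, and (\ref{eq:orth}) gives $\langle q,p-p'\rangle=0$. Moving along $X$ then increases $w-\lambda|\delta-c|$, a contradiction. So $W=\{0\}$, as claimed.

Since $\lambda|\delta(\xi)-c|\leq\max w-\min w$, letting $\lambda\to\infty$ shows that $c$ is the value of $\delta$ at one of the finitely many critical directions. A continuous function on $S$ with finite range is constant.

(b) The critical set of the nonconstant analytic function $w$ has finitely many components, and $w$ is constant on each. We claim that $w$ has a strict local extremum. Suppose not. A compact analytic curve has an even number of half-branches at each point \cite{Sullivan}, and so contains a simple closed curve. The set of maxima of $w$ thus contains a simple closed curve $\Gamma_0$. On a closed disc bounded by $\Gamma_0$, the function $w$ has an extremal value different from its value on $\Gamma_0$. This value is attained on a compact analytic curve in the open disc, which contains a simple closed curve $\Gamma_1$. Continuing inward gives nested curves $\Gamma_0,\Gamma_1,\dots$ in the critical set, with different values of $w$ on consecutive curves. A connected set joining $\Gamma_i$ to $\Gamma_j$, for $j>i$, must meet $\Gamma_{i+1}$. So the curves lie in distinct components of the critical set, a contradiction.

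A strict local extremum of $w$ is an isolated critical point, since there are finitely many critical values. All nearby gradient lines converge to it in one time direction. By (\ref{eq:orth}), $\delta$ is constant near that point, and hence on $S$.
\end{proof}

The exception in (b) is necessary, since bodies of the same constant width have the same transform.

\section{Symmetric norms and ghosts}
\label{sec:ghost}

It remains to ask whether Theorem \ref{thm:kernel} holds for every norm. It does not. Let $O(2)$ act on the first two coordinates, and let $\mu\in O(2)$ be a reflection.

\begin{theorem}
\label{thm:ghost}
Suppose that the norm is $O(2)$-invariant, as the Euclidean norm is. For every finite $k\geq2$ there is a domain $A$ with $C^k$ boundary such that
\[
   \Bessel\one_A=\Bessel\one_{\mu A}\qquad\text{but}\qquad\Normal\one_A\neq\Normal\one_{\mu A}.
\]
\end{theorem}
\begin{proof}
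Let $\theta$ be the polar angle of $(\xi_1,\xi_2)$. All functions chosen below are definable and $C^k$ on $S$. Take a nonzero $O(2)$-invariant function $g$ with support in $\{\xi_1^2+\xi_2^2>0,\ \xi_n>0\}$. Split it as $g=g_1+g_2$, where $\supp g_1$ avoids $\theta=\pi$ and $\supp g_2$ avoids $\theta=0$. Cutting off branches of $\theta$, choose functions $\Theta_i$ with $d\Theta_i=d\theta$ near $\supp g_i$. For small $\epsilon>0$, the functions
\begin{align*}
   f_1&=4+\epsilon(\Theta_1+g_1), & f_2&=3+\epsilon\,\Theta_1,\\
   f_3&=2+\epsilon(\Theta_2+g), & f_4&=1+\epsilon(\Theta_2+g_1)
\end{align*}
are the support functions of strictly nested convex bodies $K_1\supset\dots\supset K_4$ with $C^k$ boundaries. Let
\[
   A=(K_1\setminus\operatorname{int}K_2)\cup(K_3\setminus\operatorname{int}K_4).
\]
By Example \ref{ex:convex}, $\Normal\one_A(\xi)=D(\xi)-D(-\xi)$ as sums of lines, where $D=[df_1]-[df_2]+[df_3]-[df_4]$. Off $\supp g$ we have $D=0$. Wherever $\theta$ is defined,
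\begin{align*}
   [df_1]-[df_2]&=[\epsilon(d\theta+dg_1)]-[\epsilon\,d\theta],\\
   [df_3]-[df_4]&=[\epsilon(d\theta+dg)]-[\epsilon(d\theta+dg_1)].
\end{align*}
Indeed, the $i$th identity holds on $\supp g_i$ by the choice of $\Theta_i$, and both of its sides vanish elsewhere. Therefore
\[
   D=[\epsilon(d\theta+dg)]-[\epsilon\,d\theta].
\]

This divisor is invariant under every rotation $\rho\in SO(2)$. By Theorem \ref{thm:huygens}, $\Bessel\one_{\rho A}-\Bessel\one_A$ is constant, and it vanishes at the origin. So $\Bessel\one_A$ is $SO(2)$-invariant. Each point $x$ lies on the same $SO(2)$-orbit as $\mu x$. Hence $\Bessel\one_{\mu A}=\Bessel\one_A\circ\mu=\Bessel\one_A$.

On the other hand, $\mu$ replaces $d\theta$ by $-d\theta$ and fixes $dg$. Since $dg(\del_\theta)=0$, this changes $D(\xi)$ wherever $dg\neq0$. At such points $D(-\xi)=0$, so the normal divisors differ.
\end{proof}

The surviving normal lines of $A$ wind about the axis of rotation with a definite handedness, and the transform does not record which.

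\section{Concluding remarks}
\label{sec:conc}

\begin{enumerate}
\item For a generic norm, Theorem \ref{thm:kernel} says that $\Bessel h$ carries exactly the information in the pair $(\Normal h,\Fourier h)$, and that all of it is present outside any compact set.

\item We do not have a complete description of the Euclidean kernel on $\CF(V)$. Theorem \ref{thm:ghost} shows that it is larger than the Huygens principle predicts. Lemma \ref{lem:rigid} shows that the additional cancellations involve only hypersurfaces that satisfy algebraic differential equations. A classification would resemble that of webs with abelian relations.

\item Outside the convex case our proofs give uniqueness, not an algorithm. Transcendence is not an open condition, and no stability estimate is claimed.

\item Polyhedral norms such as $\ell_\infty$ are not covered. The proof of Proposition \ref{prop:plane} applies to them, since a face of the dual ball has Euler characteristic one, but Lemma \ref{lem:rigid} needs curvature.
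\end{enumerate}

\end{document}
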